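\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\def\Sc{{\rm S}}
\def\Br{{\rm Br}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\Inn{{\rm Inn}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Tr#1#2{{\rm Tr}_{#1}^{#2}}
\def\Ff{{\mathcal F}}
\def\Ll{{\mathcal L}}

\begin{document}

\title[Saturation and Scott modules]
{A characterization of saturated fusion systems by Scott modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a $p$-subgroup of a finite group $G$ and let $M$ be the Scott module with vertex $P$. We prove that $\Ff_P(G)$ is saturated if and only if, for each $Q\le P$, the fixed points of $C_G(Q)$ on $M(Q)$ form a line. This comes from a necessary and sufficient condition for the saturation of the fusion system of any primitive idempotent of a $p$-permutation algebra, which strengthens the sufficient condition of Kessar, Kunugi and Mitsuhashi. As applications, we sharpen the Ishioka--Kunugi criterion for Brauer indecomposability, give two groups with the same fusion system whose Scott bimodule is not Brauer indecomposable, and realize many exotic fusion systems by Brauer indecomposable Scott modules.
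\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of prime characteristic $p$, groups are finite, and modules and algebras are finite dimensional. A $kG$-module $M$ is \emph{Brauer indecomposable} if each of its Brauer quotients $M(Q)$ is zero or indecomposable as a $kC_G(Q)$-module. For a $p$-subgroup $P$ of $G$, we write $\Ff_P(G)$ for the fusion system induced by $G$ on $P$, which need not be saturated, and $\Sc_P(G,k)$ for the Scott module with vertex $P$.

Kessar, Kunugi and Mitsuhashi \cite[Theorems 1.1 and 1.2]{KKM} showed that $\Ff_P(G)$ is saturated if some $p$-permutation module with vertex $P$ is Brauer indecomposable. For abelian $P$ they proved conversely that saturation makes $\Sc_P(G,k)$ Brauer indecomposable. Examples of Ishioka (see \cite[Section 3]{KTrec}) show that this converse can fail for non-abelian $P$. Our first result identifies, for every $P$, the property of the Scott module which is equivalent to saturation.

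\begin{thm}\label{scott}
Let $P$ be a $p$-subgroup of $G$ and let $M=\Sc_P(G,k)$. Then $\Ff_P(G)$ is saturated if and only if
$$\dim_k M(Q)^{C_G(Q)}=1\quad\text{for all } Q\le P.$$
\end{thm}

Equivalently, each $kC_G(Q)$-module $M(Q)$ has exactly one Scott summand. The next theorem says when there are no other summands.

\begin{thm}\label{criterion}
Let $P$ be a $p$-subgroup of $G$. Then $\Sc_P(G,k)$ is Brauer indecomposable if and only if $\Ff_P(G)$ is saturated and every fully normalized $Q\le P$ satisfies
\begin{equation}\label{star}
\Sc_{N_P(Q)}\bigl(N_P(Q)C_G(Q),k\bigr)\text{ is indecomposable as a $kC_G(Q)$-module.}\tag{$*$}
\end{equation}
\end{thm}

The closest earlier result is that of Ishioka and Kunugi \cite[Theorem 1.3]{IK}, which has $N_G(Q)$ in place of $N_P(Q)C_G(Q)$. Its refinements in \cite{KTrec} and \cite{Wu} reduce the set of subgroups to be tested. For each $Q$, the condition of \cite{IK} implies \eqref{star}. The advantage of \eqref{star} is that it involves only an extension of $C_G(Q)$ by a $p$-group, and this gives the following at once.

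\begin{crl}\label{nilp}
Suppose that $\Ff_P(G)$ is saturated and that, for each fully normalized $Q\le P$, either $N_P(Q)=QC_P(Q)$ or $C_G(Q)$ is $p$-nilpotent. Then $\Sc_P(G,k)$ is Brauer indecomposable.
\end{crl}

Kessar, Koshitani and Linckelmann \cite{KKL} proved a result of this form when $P$ is normal in $\Ff_P(G)$. For dihedral, semidihedral and wreathed $2$-groups, Brauer indecomposability was deduced from $2$-nilpotency of centralizers case by case in \cite{KL}, \cite{KTsd} and \cite{KTwr}.

\begin{crl}\label{bimod}
Let $G_1$ and $G_2$ have a common Sylow $p$-subgroup $P$, with $\Ff:=\Ff_P(G_1)=\Ff_P(G_2)$. Suppose that $C_{G_1}(Q)$ is $p$-nilpotent whenever $p$ divides $|\Out_\Ff(Q)|$, as is always the case if $|P|=p^3$. Then $\Sc_{\Delta(P)}(G_1\times G_2,k)$ is Brauer indecomposable.
\end{crl}

Here $\Delta(P)$ is the diagonal subgroup. Neither corollary holds without a hypothesis on centralizers.

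\begin{prp}\label{sharp}
{\rm (i)} Every non-abelian $p$-group $P$ embeds in a group $G$ such that $\Ff_P(G)$ is saturated and $\Sc_P(G,k)$ is not Brauer indecomposable.

{\rm (ii)} There are groups $G_1,G_2$ with a common Sylow $5$-subgroup $P$ of order $5^5$ such that $\Ff_P(G_1)=\Ff_P(G_2)$ and $\Sc_{\Delta(P)}(G_1\times G_2,k)$ is not Brauer indecomposable.
\end{prp}

Part (i) extends Ishioka's example in $D_8\times A_4$. We know of no earlier example as in (ii).

Theorem \ref{scott} is derived from a result on $p$-permutation $G$-algebras. Let $A$ be such an algebra and $b$ a primitive idempotent of $A^G$. For an $(A,b,G)$-Brauer pair $(Q,e)$, put $\bar e=\Br_Q(b)e$, and let $C_G(Q,e)$ be the stabilizer of $e$ in $C_G(Q)$. We call a direct summand $U$ of the $kG$-module $bAb$ \emph{admissible} if $b\in U$ and $eU(Q)\subseteq U(Q)$ for all Brauer pairs $(Q,e)$. For instance, $bAb$ is admissible.

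\begin{thm}\label{main}
Let $A$ be a $p$-permutation $G$-algebra, $b$ a primitive idempotent of $A^G$, and $(P,e_P)$ a maximal $(A,b,G)$-Brauer pair. The following are equivalent.

{\rm (i)} The fusion system $\Ff_{(P,e_P)}(A,b,G)$ is saturated.

{\rm (ii)} There is an admissible $U$ such that, for every Brauer pair $(Q,e)$,
$$(eU(Q))^{C_G(Q,e)}\subseteq k\bar e+J\bigl(A(Q)^{C_G(Q,e)}\bigr).$$

{\rm (iii)} There is an admissible $U$ such that $(eU(Q))^{C_G(Q,e)}=k\bar e$ for every Brauer pair $(Q,e)$.
\end{thm}

In \cite{KKM}, the triple $(A,b,G)$ is called \emph{saturated} if $b$ is central and each $e$ is primitive in $A(Q)^{C_G(Q,e)}$; see \cite{CT} for the removal of the first condition. For such a triple (ii) holds with $U=bAb$, so Theorem \ref{main} contains \cite[Theorem 1.6]{KKM}. The problem of weakening that hypothesis to a necessary and sufficient one was raised in \cite[Section 4, Remark 2]{KKM}, and Theorem \ref{main} solves it.

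The same paper ends by asking whether every saturated fusion system comes from a saturated triple. Scott modules of Park's groups \cite{Park} were studied in this connection in \cite{Tuvay} and \cite{KTqd}. We do not settle the question, but Theorem \ref{criterion} gives a positive answer for a class containing many exotic systems. A group has \emph{TI Sylow $p$-subgroups} if any two distinct ones intersect trivially.

\begin{thm}\label{realize}
Let $\Ff$ be a saturated fusion system on $P$. Suppose that

{\rm (a)} $\Out_\Ff(Q)$ has TI Sylow $p$-subgroups for each centric radical $Q$; and

{\rm (b)} $C_\Ff(Q)$ is constrained for each fully normalized $Q$ with $N_P(Q)\ne QC_P(Q)$.

\noindent Then there is a finite group $G\ge P$ such that $\Ff=\Ff_P(G)$ and $\Sc_P(G,k)$ is Brauer indecomposable. In particular, $\Ff$ comes from a saturated triple. Both hypotheses hold whenever $P$ has an abelian subgroup of index $p$.
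\end{thm}

This applies to the exotic systems on finite $p$-groups in \cite{OR}. It also applies to those of Ruiz and Viruel \cite{RV}, which are not fusion systems of blocks \cite{KS}. Thus saturated triples produce strictly more fusion systems than blocks do.

Section 2 collects the facts we quote. Theorem \ref{main} is proved in Section 3, the results on Scott modules in Section 4, and Theorem \ref{realize} in Section 5.

\section{Background and quoted results}

\subsection{}\label{modules}
The following can be found in \cite{Broue} and \cite[Section 27]{Th}. Let $V$ be a $p$-permutation $kH$-module and $R$ a $p$-subgroup of $H$, and let $\Br_R:V^R\to V(R)$ be the canonical map. If $U$ is a direct summand of $V$, we identify $U(R)$ with $\Br_R(U^R)$. For an $H$-set $X$ we have $(kX)(R)=kX^R$, and an $R$-endomorphism $t$ of $kX$ induces the map $t(R)$ given by the submatrix of $t$ indexed by $X^R$. For $Q\unlhd R$ there is a surjection $\Br_{R,Q}:V(Q)^R\to V(R)$ with $\Br_{R,Q}\Br_Q=\Br_R$ on $V^R$, and it induces $V(Q)(R)\cong V(R)$. For $v\in V^R$,
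\begin{equation}\label{trace}
\Br_R(\Tr RH(v))=\Tr R{N_H(R)}(\Br_R(v)),
\end{equation}
and $\Br_{R'}(\Tr RH(v))=0$ unless $R'$ is $H$-conjugate to a subgroup of $R$.

If $V$ is indecomposable, then $V(R)\ne0$ exactly when $R$ lies in a vertex of $V$. Hence a $p$-permutation module $V$ is projective if and only if $V(R)=0$ for all $R\neq1$, and in that case $V^H=\Tr1H(V)$.

An indecomposable $p$-permutation module $V$ with vertex $R$ has $V^H\ne0$ if and only if $V\cong\Sc_R(H,k)$. Then $\dim V^H=1$, and $V(R)$ is the projective cover of the trivial $kN_H(R)/R$-module. If $R$ is a Sylow $p$-subgroup of $L\le H$, then $\Sc_R(H,k)$ is a direct summand of $k[H/L]$.

\subsection{}
Let $A$ be a $p$-permutation $G$-algebra and $b$ a primitive idempotent of $A^G$. An $(A,b,G)$-Brauer pair, or simply a \emph{pair}, consists of a $p$-subgroup $Q$ and a block $e$ of $A(Q)$ with $\Br_Q(b)e\ne0$. Its stabilizer in $H\le G$ is denoted by $N_H(Q,e)$.

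\begin{thm}[{\cite[Theorems 1.8 and 1.14]{BP}; see also \cite[IV.2]{AKO}}]\label{pairs}
The pairs form a $G$-poset with the following properties.

{\rm (i)} Given a pair $(R,f)$ and $Q\le R$, there is a unique pair $(Q,e)\le(R,f)$. If $i$ is a primitive idempotent of $A^R$ with $\Br_R(i)f\ne0$, then $\Br_Q(i)e=\Br_Q(i)$.

{\rm (ii)} If $Q\unlhd R$, then $(Q,e)\le(R,f)$ if and only if $R$ fixes $e$ and $\Br_{R,Q}(e)f=f$.

{\rm (iii)} All maximal pairs are $G$-conjugate.
\end{thm}

Fix a maximal pair $(P,e_P)$, and for $Q\le P$ define $e_Q$ by $(Q,e_Q)\le(P,e_P)$. The morphisms $Q\to R$ of $\Ff=\Ff_{(P,e_P)}(A,b,G)$ are the conjugations $c_g$ with ${}^g(Q,e_Q)\le(R,e_R)$. In particular $\Aut_\Ff(Q)\cong N_G(Q,e_Q)/C_G(Q,e_Q)$.

\subsection{}
Our reference for fusion systems is \cite[Part I]{AKO}. A subgroup $Q$ is \emph{fully automized} if $\Aut_P(Q)$ is a Sylow $p$-subgroup of $\Aut_\Ff(Q)$. It is \emph{receptive} if every $\Ff$-isomorphism $\varphi:R\to Q$ extends in $\Ff$ to
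$$N_\varphi=\{u\in N_P(R):\varphi c_u\varphi^{-1}\in\Aut_P(Q)\}.$$
The system $\Ff$ is saturated if every subgroup of $P$ has an $\Ff$-conjugate with both properties. In that case all fully normalized subgroups have both.

\section{Proof of Theorem \ref{main}}

We keep the notation $A$, $b$, $(P,e_P)$, $e_Q$ and $\Ff$ of Section 2, and begin with the sufficiency of condition (ii).

\begin{lmm}\label{proj}
Let $U$ be admissible, let $(R,f)$ be a pair, and let $R\le L\le N_G(R,f)$. If there is no pair $(R',f')>(R,f)$ with $R'\le L$, then $\bar f\in\Tr RL(fU(R))$.
\end{lmm}

\begin{proof}
The space $fU(R)$ is a $p$-permutation $kL/R$-module containing the fixed point $\bar f$, so it suffices to show that it is projective. Let $R<R'\le L$ with $R'$ a $p$-group. The Brauer quotient of $fU(R)$ at $R'$ is $\Br_{R',R}(f)U(R')$. Suppose that some block $f'$ of $A(R')$ does not annihilate it. Then $\Br_{R'}(b)f'\ne0$, since $U\subseteq bAb$. Also $\Br_{R',R}(f)f'=f'$, since $\Br_{R',R}(f)$ is a central idempotent. So $(R',f')>(R,f)$, a contradiction.
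\end{proof}

\begin{prp}\label{suff}
In Theorem \ref{main}, {\rm (ii)} implies {\rm (i)}.
\end{prp}

\begin{proof}
Let $(Q,e)$ be a pair, put $C=C_G(Q,e)$, and let $QC\le H\le N_G(Q,e)$. Let $\mathcal P(H)$ be the set of pairs $(R,f)\ge(Q,e)$ with $R\le H$. We claim that the maximal members $(R,f)$ of $\mathcal P(H)$ are $H$-conjugate and satisfy $p\nmid[H:RC]$.

Let $(R,f)$ be maximal. By Lemma \ref{proj} there is $u\in U^R$ such that $\Br_R(u)\in fU(R)$ and $\bar f=\Tr R{N_H(R,f)}(\Br_R(u))$. Put
$$w=e\Br_Q(u)\in(eU(Q))^R,\qquad z=\Tr RH(w).$$
Then $\Br_{R,Q}(w)=\Br_R(u)$. By \eqref{trace}, $\Br_{R,Q}(z)$ is the sum of the distinct $N_H(R)$-conjugates of $\bar f$. This is a nonzero idempotent, so $z$ is not nilpotent.

By (ii), $\Tr R{RC}(w)\in\lambda\bar e+J(A(Q)^C)$ for some $\lambda\in k$. Since $H$ fixes $\bar e$ and preserves $J(A(Q)^C)$, we obtain
$$z\in[H:RC]\lambda\bar e+J(A(Q)^C).$$
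Therefore $[H:RC]\lambda\ne0$ in $k$.

Now let $(R',f')$ be another maximal member. The element $\Br_{R',Q}(z)f'$ is the sum of a nonzero multiple of $\bar f'$ and a nilpotent element, so it is not zero. Hence $R'$ is $H$-conjugate to a subgroup of $R$. By symmetry $|R'|=|R|$, and we may assume that $R'=R$. Our description of $\Br_{R,Q}(z)$ then shows that $f'$ is $N_H(R)$-conjugate to $f$. This proves the claim.

Saturation follows from the claim as in \cite[Section 3]{KKM}. Given $Q'\le P$, choose a pair which is maximal subject to containing $(Q',e_{Q'})$ and having first component in $N_G(Q',e_{Q'})$, and conjugate it into $(P,e_P)$. This carries $Q'$ to an $\Ff$-conjugate $Q$. Taking $(Q,e)=(Q,e_Q)$ and $S=N_P(Q)$, we see that $(S,e_S)$ is maximal in $\mathcal P(N_G(Q,e_Q))$. By the claim, $Q$ is fully automized.

Let $\varphi=c_g:R\to Q$, where ${}^g(R,e_R)=(Q,e_Q)$. Then ${}^g(N_\varphi,e_{N_\varphi})$ lies in $\mathcal P(SC)$, and $(S,e_S)$ is maximal there too. So ${}^{hg}(N_\varphi,e_{N_\varphi})\le(S,e_S)$ for some $h\in SC$. As $S$ fixes $(S,e_S)$, we can take $h\in C$. Then $c_{hg}$ extends $\varphi$, and $Q$ is receptive.
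\end{proof}

For the converse we construct an analogue of the Scott module which takes the blocks into account. Let $X=G/P$, let $x_0\in X$ be the trivial coset, and let $\sigma\in kX$ be the sum of the elements of $X$. For a pair $(Q,e)$ put
$$X(Q,e)=\{gx_0:(Q,e)\le{}^g(P,e_P)\}.$$
By Theorem \ref{pairs} these sets are nonempty, and for fixed $Q$ they partition $X^Q$.

Let $E$ be the algebra of those $t\in\End_{kG}(kX)$ such that $t(Q)$ preserves $kX(Q,e)$ for every pair $(Q,e)$. The equation $t\sigma=\varepsilon(t)\sigma$ defines an algebra homomorphism $\varepsilon:E\to k$. Choose a primitive idempotent $\iota$ of $E$ with $\varepsilon(\iota)=1$. Then $\iota E\iota$ is local, and its radical is the kernel of $\varepsilon$ on it. Put
$$M=\iota(kX),\qquad M(Q,e)=\iota(Q)\bigl(kX(Q,e)\bigr).$$
Thus $M(Q)=\bigoplus_eM(Q,e)$. Each $M(Q,e)$ is a $p$-permutation $kN_G(Q,e)/Q$-module containing the sum $\sigma_{Q,e}$ of the elements of $X(Q,e)$. If $R$ is a $p$-group with $Q\le R\le N_G(Q,e)$, then $X(Q,e)^R$ is the union of the sets $X(R,f)$ with $(R,f)\ge(Q,e)$. Hence
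\begin{equation}\label{iterate}
M(Q,e)(R)\cong\bigoplus_{f:\,(R,f)\ge(Q,e)}M(R,f).
\end{equation}
The next two lemmas do not assume saturation.

\begin{lmm}\label{embed}
There is an admissible $U$ such that $eU(Q)\cong M(Q,e)$ as $kN_G(Q,e)$-modules for every pair $(Q,e)$.
\end{lmm}

\begin{proof}
Write $b$ as a sum of orthogonal primitive idempotents of $A^P$, and let $j$ be the sum of those terms $i$ with $\Br_P(i)e_P\ne0$. Then $\Br_P(j)=\bar e_P$, and $\Br_Q(j)\in A(Q)e_Q$ for all $Q\le P$ by Theorem \ref{pairs}(i).

Lemma \ref{proj}, applied to $bAb$, gives $a_0\in jA^Pj$ with $\Tr P{N_G(P,e_P)}(\Br_P(a_0))=\bar e_P$. By \eqref{trace}, $s=\Tr PG(a_0)$ is not nilpotent, so it is a unit of the local algebra $bA^Gb$. The element $a=s^{-1}a_0$ satisfies $a=baj$ and $\Tr PG(a)=b$.

The $kP$-module $jAj$ has a $P$-stable basis. As $\Br_P(j)\ne0$, the element $j$ has a nonzero coefficient at some $P$-fixed basis vector. So there is a $P$-invariant linear form $\mu$ on $A$ with $\mu(j)=1$ and $\mu(y)=\mu(jyj)$ for all $y$. Define $kG$-homomorphisms $\alpha:kX\to bAb$ and $\beta:bAb\to kX$ by
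$$\alpha(gx_0)={}^ga,\qquad\beta(y)=\sum_{g\in[G/P]}\mu({}^{g^{-1}}y)\,gx_0.$$
Then $\alpha(\sigma)=b$ and $\beta(b)=\sigma$.

If $gx_0\in X(Q,e)$, then $\Br_Q({}^gj)$ lies in $A(Q)e$, and hence so does $\Br_Q({}^ga)$. Suppose in addition that $Q\le P$ and $e\ne e_Q$. Then $\Br_Q(j\,{}^ga\,j)=0$. Since $\mu$ vanishes on the kernel of $\Br_Q$, we get $\mu({}^ga)=0$. Now $\mu({}^ga)$ is the $(x_0,gx_0)$-entry of the $G$-invariant matrix $\beta\alpha$. It follows that $\beta\alpha\in E$.

As $\varepsilon(\beta\alpha)=1$, the element $\iota\beta\alpha\iota$ is a unit of $\iota E\iota$. So $\alpha$ maps $M$ isomorphically onto a direct summand $U$ of $bAb$ containing $b$. The induced isomorphism $M(Q)\to U(Q)$ sends each $M(Q,e)$ into $A(Q)e$. Therefore the image of $M(Q,e)$ is $eU(Q)$, and $U$ is admissible.
\end{proof}

The following is a variant of the Burry--Carlson--Puig theorem.

\begin{lmm}\label{bcp}
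Let $(Q,e)$ be a pair, $N=N_G(Q,e)$ and $V=M(Q,e)$.

{\rm (i)} If $|Q|<|P|$, then every element of $\Tr QN(\End_k(V))$ is nilpotent. In particular, $V$ has no nonzero projective $kN/Q$-summand.

{\rm (ii)} If $(Q,e)=(P,e_P)$, then $V$ is the projective cover of the trivial $kN/P$-module.
\end{lmm}

\begin{proof}
Let $\theta\in\End_k(V)$. Extend it to $kX(Q,e)$ by zero on the kernel of $\iota(Q)$, and then to $kX$ by zero on $X\setminus X(Q,e)$. It becomes a linear combination of matrix units $m_{xy}$ with $x,y\in X(Q,e)$.

The trace $\Tr QG(m_{xy})$ vanishes unless the stabilizer of $(x,y)$ is exactly $Q$, in which case it is the orbit sum of $m_{xy}$. For each $Q_0\le Q$, the points $x$ and $y$ lie in the same set $X(Q_0,e_0)$, namely that with $(Q_0,e_0)\le(Q,e)$. So the orbit sum belongs to $E$. Its image under $\varepsilon$ is $|P|/|Q|$.

Hence $t=\iota\Tr QG(\theta)\iota$ lies in $\iota E\iota$, and it is nilpotent if $|Q|<|P|$. By \eqref{trace}, $t(Q)$ acts on $V$ as $\Tr QN(\theta)$. Together with Higman's criterion, this proves (i).

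In (ii), $V$ is a summand of $kX(P,e_P)=k[N/P]$, so all its $kN$-endomorphisms are traces from $P$. Thus $\End_{kN}(V)$ is a quotient of $\iota E\iota$, and $V$ is indecomposable. It contains the fixed point $\sigma_{P,e_P}$, and (ii) follows.
\end{proof}

\begin{lmm}\label{conj}
Suppose that $\Ff$ is saturated. Let $Q\le P$ be fully normalized and put $S=N_P(Q)$. Every pair $(R,f)\ge(Q,e_Q)$ with $R\le SC_G(Q,e_Q)$ has a $C_G(Q,e_Q)$-conjugate contained in $(S,e_S)$.
\end{lmm}

\begin{proof}
Choose $g$ with ${}^g(R,f)\le(P,e_P)$ and let $\varphi=c_{g^{-1}}:{}^gQ\to Q$. As $\Aut_R(Q)\le\Aut_P(Q)$, we have ${}^gR\le N_\varphi$. Since $Q$ is receptive, there is $h\in G$ which induces $\varphi$ and satisfies ${}^{hg}(R,f)\le(P,e_P)$. The element $hg$ centralizes $Q$, so ${}^{hg}R\le S$. It fixes $e_Q$ by Theorem \ref{pairs}(i).
\end{proof}

\begin{prp}\label{key}
Suppose that $\Ff$ is saturated.

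{\rm (i)} For every pair $(Q,e)$ we have $M(Q,e)^{C_G(Q,e)}=k\sigma_{Q,e}$.

{\rm (ii)} If $Q\le P$ is fully normalized, $S=N_P(Q)$ and $H=SC_G(Q,e_Q)$, then $\Sc_S(H,k)$ is a direct summand of the $kH$-module $M(Q,e_Q)$.
\end{prp}

\begin{proof}
We use downward induction on $|Q|$. After conjugation, we may assume that $Q\le P$ is fully normalized and $e=e_Q$. Put
$$V=M(Q,e),\quad N=N_G(Q,e),\quad C=QC_G(Q,e),\quad S=N_P(Q),\quad H=SC.$$
Since $Q$ is fully automized, $p\nmid[N:H]$.

If $Q=P$, then $H=C$ and $N/C$ is a $p'$-group. So $V^C$ lies in the socle of $V$, which is $k\sigma_{Q,e}$ by Lemma \ref{bcp}(ii). Moreover $V$ is a projective $kH/P$-module with a nonzero fixed point, which gives (ii). From now on let $Q<P$, so that $Q<S$.

We first count the Scott summands of the $kH$-module $V$. Their vertices contain $Q$. Let $R$ be a $p$-group with $Q<R\le H$. By \ref{modules} and \eqref{iterate}, the multiplicity of $\Sc_R(H,k)$ in $V$ is at most
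\begin{equation}\label{count}
\dim\Tr R{N_H(R)}(V(R))=\sum_f\dim\Tr R{N_H(R,f)}(M(R,f)),
\end{equation}
where $(R,f)$ runs over representatives of the $N_H(R)$-orbits of pairs containing $(Q,e)$. We have $C_G(R,f)\le C_G(Q,e)\le H$. So by induction, each space on the right is $0$ or $k\sigma_{R,f}$.

To examine one of these spaces we may assume, by Lemma \ref{conj}, that $(R,f)\le(S,e_S)$. If $R<S$, then $N_S(R)$ properly contains $R$, lies in $N_H(R,f)$, and fixes $x_0\in X(R,f)$. Every trace from $R$ to $N_H(R,f)$ then has coefficient zero at $x_0$, so the space is $0$. If $R=S$, then \eqref{count} has only one term, again by Lemma \ref{conj}. Consequently, as a $kH$-module,
$$V=Y_0\oplus Y_1\oplus Y_2,$$
where $Y_0$ is $0$ or $\Sc_S(H,k)$, the module $Y_1$ is projective over $kH/Q$, and $Y_2^H=0$.

Since $H/C$ is a $p$-group, $Y_2^C=0$. Since $C$ is transitive on $H/S$, we have $\dim Y_0^C\le1$. Every element of $Y_1^H=\Tr QH(Y_1)$ has coefficient zero at $x_0$, because $S>Q$. So $\sigma_{Q,e}\notin Y_1$. This shows that $Y_0\ne0$, which is (ii), and that
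$$V^C=k\sigma_{Q,e}\oplus Y_1^C.$$

Let $W$ be the $kN/C$-module $V^C/k\sigma_{Q,e}$. We must show that $W=0$. The module $Y_1^C$ equals $\Tr QC(Y_1)$ and is projective over $kH/C$. Hence the $kN$-homomorphism $\tau:V\to W$ induced by $\Tr QC$ is surjective. Since $p\nmid[N:H]$, it also follows that $W$ is projective over $kN/C$.

Suppose that $W_0$ is an indecomposable summand of $W$, and let $\Pi$ be its projective cover over $kN/Q$. Then $\Pi$ is indecomposable, and its module of $C$-coinvariants is isomorphic to $W_0$. Choose a $kN$-homomorphism $\psi:\Pi\to V$ with $\tau\psi(\Pi)=W_0$. The submodule $\Tr QC(\Pi)$ is a quotient of the coinvariants, and $\psi$ followed by $V^C\to W$ maps it onto $W_0$. Comparing dimensions, $\psi$ is injective on this nonzero submodule. As $\Pi$ has simple socle, $\psi$ is injective, and therefore splits. This contradicts Lemma \ref{bcp}(i).
\end{proof}

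\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{embed} and Proposition \ref{key}(i), condition (i) implies (iii). Clearly (iii) implies (ii), and (ii) implies (i) by Proposition \ref{suff}.
\end{proof}

\section{Scott modules and Brauer indecomposability}

Let $P$ be a $p$-subgroup of $G$, and take $A=\End_k(\Sc_P(G,k))$ and $b=1$. By \cite[Proposition 4.1]{KKM}, the pairs are the $(Q,1)$ with $Q$ conjugate to a subgroup of $P$, the fusion system is $\Ff_P(G)$, and the triple is saturated exactly when $\Sc_P(G,k)$ is Brauer indecomposable. In this case $X(Q,1)=X^Q$ and $E=\End_{kG}(kX)$. So the module $M$ of Section 3 is $\Sc_P(G,k)$, and $M(Q,1)=M(Q)$.

\begin{proof}[Proof of Theorem \ref{scott}]
Saturation implies the stated condition by Proposition \ref{key}(i). Conversely, if the condition holds, then the summand $U$ of Lemma \ref{embed} satisfies Theorem \ref{main}(iii).
\end{proof}

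\begin{proof}[Proof of Theorem \ref{criterion}]
If $M$ is Brauer indecomposable, then $\Ff_P(G)$ is saturated by Theorem \ref{scott}, and \eqref{star} follows from Proposition \ref{key}(ii).

Conversely, assume saturation and \eqref{star}. We show by downward induction on $|Q|$ that $V=M(Q)$ is indecomposable over $kC_G(Q)$ for $Q\le P$. We may assume that $Q$ is fully normalized. Put $N=N_G(Q)$, $C=QC_G(Q)$, $S=N_P(Q)$ and $H=SC$. By Proposition \ref{key}, there is a decomposition of $kH$-modules
$$V=V_0\oplus Y,\qquad V_0\cong\Sc_S(H,k),\qquad Y^C=0.$$
By \eqref{star}, it is enough to prove that $Y=0$.

The first step is as in \cite{KKM} and \cite{IK}. Suppose that an indecomposable summand of $Y$ has a vertex $R>Q$. Then $Y(R)\neq0$, so $(R,1)$ is a pair. By Lemma \ref{conj}, $R$ is $H$-conjugate to a subgroup of $S$, whence $V_0(R)\ne0$. As $C_G(R)\le N_H(R)$, the module $M(R)\cong V_0(R)\oplus Y(R)$ decomposes over $kC_G(R)$, contrary to the inductive hypothesis.

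Thus $Y$ is projective over $kH/Q$, and the projection $\pi$ of $V$ onto $Y$ is a trace from $Q$ to $H$. So $t=\Tr HN(\pi)$ lies in $\Tr QN(\End_k(V))$. It annihilates $V^C\ne0$. By Lemma \ref{bcp}, $t$ is therefore nilpotent, both when $Q<P$ and when $Q=P$.

Let $\Lambda=\End_{kC}(V)$. Its action on the line $V^C$ is an $N$-invariant homomorphism $\chi:\Lambda\to k$. By \eqref{star}, the idempotent $1-\pi$ is primitive in $\Lambda$, and $\chi(1-\pi)=1$. Its image in $\Lambda/J(\Lambda)$ is then the identity of the simple factor $k$ corresponding to $\chi$, and so is fixed by $N$. Hence
$$t\equiv[N:H]\,\pi\pmod{J(\Lambda)}.$$
Since $t$ is nilpotent and $p\nmid[N:H]$, we conclude that $\pi=0$.
\end{proof}

The next observation adapts \cite[Theorem 1.4]{IK} to our smaller group.

\begin{lmm}\label{factor}
Suppose that $N_P(Q)C_G(Q)=DL$, where $D$ is a $p$-subgroup of $C_G(Q)$ and $L$ is a subgroup with Sylow $p$-subgroup $N_P(Q)$. Then \eqref{star} holds for $Q$.
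\end{lmm}

\begin{proof}
The Scott module in \eqref{star} is a summand of $k[DL/L]$. This is a transitive permutation module for the $p$-group $D$, so it is indecomposable over $kD$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nilp}]
If $N_P(Q)=QC_P(Q)$, then $N_P(Q)C_G(Q)=QC_G(Q)$, and \eqref{star} holds because $Q$ acts trivially. If $C_G(Q)$ is $p$-nilpotent, use Lemma \ref{factor} with $D$ a Sylow $p$-subgroup of $C_G(Q)$ and $L=O_{p'}(C_G(Q))N_P(Q)$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bimod}]
The system $\Ff_{\Delta(P)}(G_1\times G_2)\cong\Ff$ is saturated. For fully normalized $Q$, both groups $C_{G_i}(Q)$ have Sylow subgroup $C_P(Q)$ and fusion system $C_\Ff(Q)$. By Frobenius' theorem, one is $p$-nilpotent if the other is. So Corollary \ref{nilp} applies.

If $|P|=p^3$ and $p$ divides $|\Out_\Ff(Q)|$, then $P$ is non-abelian and $|Q|=p^2$. Thus $Q$ is a central Sylow subgroup of $C_{G_1}(Q)$, and this group is $p$-nilpotent.
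\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(i) Let $K$ be dihedral of order $2p$ if $p$ is odd, and $K=A_4$ if $p=2$. Put $O=O_p(K)$. Let $Q$ be a maximal abelian normal subgroup of $P$, so that $C_P(Q)=Q<P$. Choose a homomorphism $\pi:P\to O$ with image of order $p$ and $\pi(Q)=1$. Put $G=P\times K$ and $P^*=\{(u,\pi(u)):u\in P\}\cong P$. As $K$ is a normal complement to $P^*$, the system $\Ff_{P^*}(G)=\Ff_{P^*}(P^*)$ is saturated.

Let $M=\Sc_{P^*}(G,k)$. Then $M(Q)=M$ and $C_G(Q)=Q\times K$. Suppose that $M$ is indecomposable over $kK$. Being a summand of $kK$ with a nonzero fixed point, it is the projective cover of $k$, of dimension $|O|$. On the other hand $O$ embeds in $N_G(P^*)/P^*$, so $\dim M(P^*)\ge|O|$. Hence $P^*$ acts trivially on $M$, and so does $[P^*,K]=O$. This is impossible, since $M$ is projective over $kK$.

(ii) Let $p=5$, $K={\rm Sz}(32)$ and $\Gamma=\Aut(K)=K\rtimes C_5$. Let $R$ be a Sylow $5$-subgroup of $\Gamma$ and $T=R\cap K$. We use the following facts \cite{Atlas}, \cite{BM}.
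\begin{itemize}
\item $T$ is cyclic of order $25$, and $K_0=N_K(T)$ is a Frobenius group of order $100$.
\item $\Gamma$ has TI Sylow $5$-subgroups, and $\Gamma_0=N_\Gamma(R)$ equals $K_0R$.
\item $K$ contains a Frobenius group $2^5{:}31$, and $\Gamma$ has a faithful character of degree $124$.
\end{itemize}
The reduction of that character has a composition factor $D$ on which $K$ acts nontrivially. The subgroup $2^5{:}31$ shows that nontrivial simple $kK$-modules have dimension at least $31$. As $5\cdot31>124$, Clifford theory shows that $D$ is simple over $kK$. Thus $31\le\dim D\le124$.

Let $\Gamma/K$ act faithfully on a cyclic group $Q$ of order $25$, and put
$$G_1=Q\rtimes\Gamma,\qquad G_2=Q\rtimes\Gamma_0,\qquad P=Q\rtimes R.$$
Suppose that $g\in G_1$ conjugates $P_1\le P$ into $P$. If $P_1\not\le Q$, then $g\in G_2$ by the TI property. If $P_1\le Q$, then $g$ acts on $P_1$ as an element of $G_2$ does, since $G_1=G_2K$. So $\Ff_P(G_1)=\Ff_P(G_2)$. By Theorem \ref{criterion}, it suffices to show that \eqref{star} fails for $\Delta(Q)\unlhd\Delta(P)$.

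The centralizer of $\Delta(Q)$ is $C=(Q\times K)\times(Q\times K_0)$. The group $H=C\Delta(P)$ acts transitively on $Q\times K$ by two-sided multiplication, with point stabilizer $\Delta(G_2)$. So $V=\Sc_{\Delta(P)}(H,k)$ is a summand of $k[Q\times K]$. Hence $Y=V^{Q\times Q}$ is a summand of $kK$ as a module for
$$\bar H=H/(Q\times Q)=(K\times K_0)\Delta(R).$$
Assume that $V$ is indecomposable over $kC$. The indecomposable $kC$-summands of $k[Q\times K]$ are isomorphic to modules $kQ\otimes Y'$, with $Y'$ an indecomposable $k[K\times K_0]$-summand of $kK$. So $Y$ is indecomposable over $k[K\times K_0]$. It has a nonzero fixed point, and is therefore $\Sc_{\Delta(T)}(K\times K_0,k)$, which is not projective. We obtain a contradiction by finding a projective summand in it.

The subgroup $(K_0\times K_0)\Delta(R)$ has index prime to $5$ in $\bar H$. By the TI property it acts on $K\setminus K_0$ with $5'$-stabilizers. Its module $kK_0$ is indecomposable, since $kK_0$ has only one block. Hence the $k\bar H$-module $kK$ has just one non-projective indecomposable summand, and $kK=Y\oplus\Pi$ with $\Pi$ projective.

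View $D$ as a $k\bar H$-module through the first projection, and identify $K$ with $K\times1$. Then $\Hom_{kK}(D,\Pi)$ is a projective module for $\bar H/K\cong\Gamma_0$. Its dimension is divisible by $125$ and is at most $\dim\Hom_{kK}(D,kK)=\dim D$. So it is zero, and
$$\Hom_{kK}(D,Y)=\Hom_{kK}(D,kK)\cong D^*$$
as $kK_0$-modules. By the Green correspondence for TI Sylow subgroups, the restriction of $D^*$ to $K_0$ has at most one non-projective indecomposable summand. Indecomposable $kK_0$-modules have dimension at most $25$. So $\Hom_{kK}(D,Y)$ has a projective $kK_0$-summand $\Pi_0\ne0$.

Let $I$ be the injective hull of $D$ over $kK$. Since $Y$ is injective over $kK$, the restriction map $\Hom_{kK}(I,Y)\to\Hom_{kK}(D,Y)$ is onto. Lifting $\Pi_0$ through it and evaluating gives a $k[K\times K_0]$-homomorphism $I\otimes\Pi_0\to Y$. This map is injective on the $kK$-socle $D\otimes\Pi_0$, and hence is injective. As $I\otimes\Pi_0$ is projective over $k[K\times K_0]$, the map splits. This is the required contradiction.
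\end{proof}

\section{Proof of Theorem \ref{realize}}

Let $\Ff$ be a saturated fusion system on $P$. Let $\mathcal S$ be the set of its \emph{subcentric} subgroups, that is, those with a fully normalized conjugate $Q$ for which $C_\Ff(Q)$ is constrained. By Henke \cite[Theorem A and Lemma 3.1]{Henke}, $\mathcal S$ contains the centric subgroups, is closed under $\Ff$-conjugation and overgroups, and is the object set of a linking system.

We need only the finite groupoid $\Ll$ of isomorphisms of this linking system. Put $L_Q=\Aut_\Ll(Q)$. The following properties hold by \cite{Henke} and \cite[Section 3]{OV}.

\begin{itemize}
\item[(L1)] There is a functor $f\mapsto c_f$ from $\Ll$ onto the groupoid of $\Ff$-isomorphisms between members of $\mathcal S$. Each $u\in P$ gives morphisms $Q\to{}^uQ$ inducing $c_u$, compatibly with products. This identifies $N_P(Q)$ with a subgroup of $L_Q$.
\item[(L2)] A morphism $f$ with domain $R$ has a restriction $f|_Q:Q\to c_f(Q)$ for each $Q\le R$ in $\mathcal S$, and is determined by $R$ and $f|_Q$. Restriction is transitive and respects composition and the data in (L1). For $u\in N_R(Q)$ we have $f|_Q\,u\,(f|_Q)^{-1}=c_f(u)$.
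\item[(L3)] If $f:Q\to Q'$ and $Q\le R\le N_P(Q)$ satisfy $fRf^{-1}\le N_P(Q')$, then $f$ extends to $R$.
\item[(L4)] If $Q$ is fully normalized, then $N_P(Q)$ is a Sylow $p$-subgroup of $L_Q$, and $C_{L_Q}(O_p(L_Q))\le O_p(L_Q)$.
\end{itemize}

\begin{lmm}\label{action}
Assume hypothesis {\rm (a)} of Theorem \ref{realize}. There are a finite group $K$ and a map $\lambda$ from the morphisms of $\Ll$ to $K$ which respects composition, is unchanged by restriction, and is injective on each $L_Q$.
\end{lmm}

\begin{proof}
Let $K={\rm Sym}(\Omega)$, where $|\Omega|$ is a positive multiple of every $|L_Q|$. We define $\lambda$ on one $\Ff$-conjugacy class at a time, in order of decreasing subgroup size, so that each $L_Q$ acts freely on $\Omega$. For $L_P$ choose any free action. Now let $Q<P$ be a fully normalized member of the next class, and put $L=L_Q$ and $S=N_P(Q)$.

Call $f\in L$ \emph{extendable} if it extends to some $R$ with $Q<R\le S$. If $O_p(L)>Q$, put $O=O_p(L)$, and otherwise put $O=S$. In both cases every extendable $f$ normalizes $O$. This is clear in the first case. In the second, (L4) shows that $Q$ is centric and radical, with $L/Q\cong\Out_\Ff(Q)$. Since $Q<fRf^{-1}\le S\cap fSf^{-1}$, hypothesis (a) gives $f\in N_L(S)$.

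By (L2) and (L3), each $f\in N_L(O)$ extends uniquely to some $\hat f\in L_O$. Thus $\nu(f)=\lambda(\hat f)$ defines a free action of $N_L(O)$ on $\Omega$. Free $N_L(O)$-sets of equal size are isomorphic, so $\nu$ extends to a free action of $L$. Suppose that $f\in L$ extends to $f'$ with domain $R$, where $Q<R\le S$. Then $f$ extends to $RO$ by (L3), and this extension restricts to both $f'$ and $\hat f$. Hence
\begin{equation}\label{compat}
\nu(f)=\lambda(f').
\end{equation}

Let $Q_1=Q,Q_2,\dots$ be the $\Ff$-conjugates of $Q$. By Sylow's theorem and (L3), there are morphisms $a_i:Q_i\to Q$ with extensions $\hat a_i$ to $N_P(Q_i)$; we take $a_1=1$. For $f:Q_i\to Q_j$ define
$$\lambda(f)=\lambda(\hat a_j)^{-1}\,\nu(a_jfa_i^{-1})\,\lambda(\hat a_i).$$
This respects composition and gives free actions of the groups $L_{Q_i}$.

Finally, suppose that $f$ is the restriction of $f'$, with domain $R>Q_i$. On replacing $R$ by $N_R(Q_i)$, we may assume that $R\le N_P(Q_i)$. Composing suitable restrictions of $\hat a_i^{-1}$, $f'$ and $\hat a_j$ gives an extension of $a_jfa_i^{-1}$ to a subgroup of $S$ properly containing $Q$. Now \eqref{compat} yields $\lambda(f)=\lambda(f')$.
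\end{proof}

The group $K$ may induce too much fusion on $P$, and its centralizers are too large. Both defects are removed by a mod $p$ Magnus embedding construction, applied to an amalgam of the kind used by Robinson \cite{Rob}. We describe the resulting group directly.

\begin{proof}[Proof of Theorem \ref{realize}]
Assume (a) and (b). Take $K$ and $\lambda$ from Lemma \ref{action}, and identify $P\le L_P$ with its image in $K$. For each fully normalized $Q\in\mathcal S$ put $K_Q=\lambda(L_Q)$. This group normalizes $Q$ and has Sylow $p$-subgroup $N_P(Q)$.

Form the $K$-graph with vertex set $K/P\sqcup\coprod_QK/K_Q$ and edge set $\coprod_QK/N_P(Q)$. Writing $x$, $y_Q$ and $d_Q$ for the respective trivial cosets, the edge $gd_Q$ joins $gx$ to $gy_Q$. Let $B$ be the permutation module over $\mathbb F_p$ on the edges, and let $\partial$ be the linear map with $\partial(gd_Q)=gy_Q-gx$. Define
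$$G=\{(z,g)\in B\rtimes K:\partial z=gx-x\}.$$
This is a subgroup of $B\rtimes K$, and we embed $P$ in it by $u\mapsto(0,u)$. It contains
$$K_Q^*=\{(d_Q-gd_Q,g):g\in K_Q\}\cong K_Q,$$
and $N_P(Q)\le K_Q^*$. The group $K_Q^*$ normalizes $Q$ and induces $\Aut_\Ff(Q)$ on it. By Alperin's fusion theorem, $\Ff\subseteq\Ff_P(G)$.

Suppose that $(z,g)\in G$ conjugates $R\le P$ onto $R'\le P$. Since
$$(z,g)(0,u)(z,g)^{-1}=(z-gug^{-1}z,\ gug^{-1}),$$
we have ${}^gR=R'$ and $z\in B^{R'}$. Let $\psi$ be the linear form which is $1$ on the vertices of the component of $x$ in the $R'$-fixed subgraph, and $0$ on all other vertices. Then $\psi\partial$ is $R'$-invariant and vanishes on the $R'$-fixed edges. It therefore vanishes on all orbit sums, and so on $z$. Hence $\psi(gx)=1$, which means that $x$ and $gx$ are joined by a path fixed by $R'$.

Reading along this path gives a factorization
$$g=u_0l_1u_1\cdots l_nu_n,\qquad u_i\in P,\quad l_i\in K_{Q_i},$$
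such that $R'$ fixes the edges $h_id_{Q_i}$ and $h_il_id_{Q_i}$, where $h_i=u_0l_1\cdots u_{i-1}$. Put $R_i=(h_il_i)^{-1}R'(h_il_i)$. Both $R_i$ and ${}^{l_i}R_i$ lie in $N_P(Q_i)$. Since $\lambda$ is injective on $L_{Q_i}$, (L3) shows that $l_i=\lambda(f_i)$ for a morphism $f_i$ with domain $R_iQ_i$. By (L2), $c_{f_i}$ is conjugation by $l_i$. So $c_g:R\to R'$ is a composite of morphisms of $\Ff$, and $\Ff_P(G)=\Ff$. If moreover $R\in\mathcal S$, we can restrict each $f_i$ to $R_i$ and compose, obtaining $g=\lambda(f)$ for some $f:R\to R'$ in $\Ll$.

Let $Q\in\mathcal S$ be fully normalized. By the last remark, the image of $N_G(Q)$ in $K$ is $K_Q$. Thus $N_G(Q)=D\rtimes K_Q^*$, where $D=(\ker\partial)^Q$ is a $p$-subgroup of $C_G(Q)$. Lemma \ref{factor}, with $L=K_Q^*\cap N_P(Q)C_G(Q)$, gives \eqref{star} for $Q$. If $Q$ is fully normalized and not in $\mathcal S$, then $N_P(Q)=QC_P(Q)$ by (b), and \eqref{star} holds trivially. By Theorem \ref{criterion}, $\Sc_P(G,k)$ is Brauer indecomposable. Its endomorphism algebra then gives a saturated triple with fusion system $\Ff$.

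It remains to check (a) and (b) when $P$ has an abelian subgroup $P_0$ of index $p$. In such a group every non-central element has abelian centralizer. If $N_P(Q)\ne QC_P(Q)$, then $Q\not\le Z(P)$, so $C_P(Q)$ is abelian. Saturated fusion systems on abelian groups are constrained, and (b) follows.

For (a), let $Q$ be centric, radical and fully normalized. If $Q\le P_0$, then $Q=P_0$ and $|\Out_P(Q)|\le p$. Otherwise $Q_0=Q\cap P_0$ has index $p$ in $Q$, and $N_P(Q)=QN_{P_0}(Q)$. Let $\Sigma$ be the $p$-group of all elements of $\Aut_\Ff(Q)$ which centralize $Q_0$ and $Q/Q_0$. It contains the automorphisms induced by $N_{P_0}(Q)$. If $\Aut_\Ff(Q)$ preserves $Q_0$, then $\Sigma\le O_p(\Aut_\Ff(Q))=\Inn(Q)$, and $\Out_P(Q)=1$. So assume that it does not.

If $Q$ is non-abelian, it has two abelian subgroups of index $p$. Hence $Z(Q)\le Q_0$ and $Q/Z(Q)\cong C_p\times C_p$. The kernel of the action of $\Aut_\Ff(Q)$ on $Z(Q)\times Q/Z(Q)$ is a normal $p$-subgroup containing $\Inn(Q)$, so it equals $\Inn(Q)$. As $N_P(Q)$ centralizes $Z(Q)$, the group $\Out_P(Q)$ embeds in ${\rm GL}_2(p)$ and has order at most $p$.

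If $Q$ is abelian, then $\Sigma=\Aut_P(Q)$ is a Sylow $p$-subgroup of $\Aut_\Ff(Q)$. Each nonidentity element of $\Sigma$ has fixed-point subgroup exactly $Q_0$. So if $\Sigma\cap{}^\varphi\Sigma\ne1$, then $\varphi(Q_0)=Q_0$ and ${}^\varphi\Sigma=\Sigma$. Thus (a) holds in all cases.
\end{proof}

{\bf Concluding remarks.}
By Park's theorem \cite{Park} and Theorem \ref{scott}, a fusion system on $P$ is saturated if and only if it equals $\Ff_P(G)$ for a finite group $G$ whose Scott module satisfies the fixed point condition of Theorem \ref{scott}. We do not know whether $G$ can always be chosen so that this module is Brauer indecomposable. In Theorem \ref{realize}, hypothesis (a) was used only to obtain Lemma \ref{action}, and (b) only to deal with the subgroups which are not subcentric.

\end{document}
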